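\documentclass{article}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\title{Minimal time of observability of the singular Grushin equation behind obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Grushin equation with an inverse square potential on $\Omega_x\times\Omega_y$, observed from $\omega_x\times\Omega_y$. The cross-section $\Omega_x$ is any smooth bounded domain containing the singularity, and its boundary may hide the open set $\omega_x$ from that singularity. We show that the minimal time of observability is the Agmon distance to $\omega_x$, measured inside $\Omega_x$, divided by the ground state energy. For planar domains and domains of revolution this holds for every $\Omega_y$. For an arbitrary cross-section it holds for all dilations of $\Omega_y$ outside a set of Hausdorff dimension zero. The shortest paths may glide along the boundary, branch, or touch it to infinite order.
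\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the time needed to observe the critically degenerate Grushin equation with an inverse square potential. Vanlaere \cite[Theorem 1.3]{V1} bounded this time from below, bounded it from above when the observation set surrounds the singularity, and conjectured a formula for all open sets. He then proved that formula in the ball \cite{V2}. We treat general cross-sections. There the conjectured formula has to be corrected, because information travels around the boundary, and the main difficulty is to follow it along paths that creep on the boundary.

\subsection{Setting and main results}

Let $d\geq2$, and let $\Omega_x\subset\R^d$ be a bounded connected open set with smooth boundary, with $0\in\Omega_x$. Let $\Omega_y$ be a compact Riemannian manifold of dimension $d_y\geq1$, with or without boundary. We fix $\nu\geq0$ and put $\Omega=\Omega_x\times\Omega_y$ and $\mu=\nu^2-(d-2)^2/4$. For $\kappa>0$ we consider
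\begin{align}\label{system}
\left\{\begin{array}{ll}
\partial_tf-\Delta_xf-\kappa^2|x|^2\Delta_yf+\dfrac{\mu}{|x|^2}f=0&\text{in }(0,T)\times\Omega,\\[6pt]
f=0&\text{on }(0,T)\times\partial\Omega,\\[4pt]
f(0)=f_0\in L^2(\Omega).
\end{array}\right.
\end{align}
This is the system of \cite{V1} on the manifold obtained from $\Omega_y$ by dividing lengths by $\kappa$.

\begin{definition}[Observability]
System \eqref{system} is observable from $\omega\subset\Omega$ in time $T$ if
$\|f(T)\|_{L^2(\Omega)}\leq C\|f\|_{L^2((0,T)\times\omega)}$ with $C$ independent of $f_0$. The infimum of such times is denoted by $T_\kappa(\omega)$.
\end{definition}

We use the Agmon metric $\mathsf g=|x|^2dx^2$ and the distance to the origin \emph{inside the cross-section},
\[
\rho(x)=\inf\Big\{\int_0^1|\gamma(t)|\,|\gamma'(t)|\,dt\ :\ \gamma:[0,1]\to\overline{\Omega_x}\text{ Lipschitz},\ \gamma(0)=0,\ \gamma(1)=x\Big\}.
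\]
The function $\rho$ is Lipschitz, with $|\nabla\rho|\leq|x|$ and $\rho\geq|x|^2/2$. We call $x$ \emph{visible} if $[0,x]\subset\Omega_x$. In that case $\rho(x)=|x|^2/2$. We write $\rho(\omega_x)=\inf_{\omega_x}\rho$.

\begin{theorem}\label{thm1}
There is a set $\mathcal Z\subset(0,\infty)$ of Hausdorff dimension zero, depending only on $\Omega_x$, $\Omega_y$ and $\nu$, such that for every $\kappa\notin\mathcal Z$ and every nonempty open set $\omega_x\subset\Omega_x$,
\begin{equation}\label{formula}
T_\kappa(\omega_x\times\Omega_y)=\frac{\rho(\omega_x)}{2(1+\nu)}.
\end{equation}
The inequality $\geq$ holds for every $\kappa>0$.
\end{theorem}

\begin{theorem}\label{thm2}
Formula \eqref{formula} holds for every $\kappa>0$ under any one of the following assumptions.
\begin{itemize}
\item[$\mathrm H_1$] $d=2$.
\item[$\mathrm H_2$] $d\geq3$, and $\Omega_x$ is invariant under the rotations about a line through $0$.
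\item[$\mathrm H_3$] $\rho(\omega_x)$ is the infimum of $\rho$ over the visible points of $\omega_x$.
\end{itemize}
\end{theorem}

Here is an example. Write $x=(x_1,x')$ and $w=(x_1+i|x'|)^2/2$, so that $\mathsf g=|dw|^2$ on each meridian half-plane. Take
\[
\Omega_x=B(0,3)\setminus\{x_1>0,\ |w-1|\leq\tfrac12\},\qquad\omega_x=\{x_1>0,\ |w-2|<\tfrac14\}.
\]
In the variable $w$, a shortest path consists of two tangent segments and a circular arc. Theorem \ref{thm2} gives
\[
2(1+\nu)\,T_\kappa(\omega_x\times\Omega_y)=\sqrt3+\frac\pi6-\frac14\approx2.006 .
\]
The value $\dist(0,\omega_x)^2/(4(1+\nu))$ conjectured in \cite{V1} would give $7/4$ instead.

\begin{remark}
For a general domain in dimension $d\geq3$, we do not know whether $\mathcal Z$ can be taken empty. We make no claim about observability at the critical time.
\end{remark}

\subsection{Comments on the results and the literature}

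By duality, \eqref{formula} is also the minimal time of null-controllability. Without singular potential, a positive minimal time was discovered in \cite{BCG}, and in higher dimensions in \cite{BCY}. Its value was found in several configurations in \cite{BDE}, and by Dard\'e and Trabut \cite{DT} for every open subset of a ball. For the whole space and for almost-Riemannian surfaces, see \cite{HWY,BHT}.

For the singular equation, observability in large time goes back to \cite{CG,AT}. The works closest to ours are \cite{V1,V2}. Like \cite{DT}, the paper \cite{V2} separates the radial and angular variables in a ball. The geometric assumption of \cite[Theorem 1.3]{V1} implies $\mathrm H_3$, and so does the assumption that $\Omega_x$ is a ball. Hence the easy case $\mathrm H_3$ already contains the multi-dimensional minimal times for internal observation found in \cite{V1,V2,DT}. Our main contribution concerns hidden sets, that is, Theorem \ref{thm1} and the cases $\mathrm H_1$, $\mathrm H_2$.

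For these we need lower bounds, at the exact Agmon rate, for combinations of excited eigenfunctions. Bounds of this kind are known in dimension one \cite{LL2}, and under additional assumptions near the classically allowed region \cite{TW}. The WKB constructions of \cite{HS} follow nondegenerate geodesics which avoid the boundary, so they do not apply here.

In the plane we use the classical link between growth and sign changes (see for instance \cite{NPS}). In general we use a quantitative Holmgren theorem in the tradition of John \cite{Jo} and Lebeau \cite{Le}. The idea of iterating low-frequency estimates comes from Laurent and L\'eautaud \cite{LL}. The blow-up of the constants near the optimal domain of uniqueness was studied, in another geometry, in \cite{FO}.

\subsection{Structure of the paper}

Section \ref{s:fourier} fixes the functional setting and Section \ref{s:sketch} describes the strategy. Section \ref{s:carleman} gives a rough cost of observability. Section \ref{s:spectral} reduces the problem to the study of a set of exceptional frequencies, which is estimated in Section \ref{s:exc}. The theorems are proved in Section \ref{s:proofs}, and Section \ref{s:open} lists open problems.

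\section{Well-posedness and Fourier decomposition}\label{s:fourier}

For $\xi\geq0$, Hardy's inequality shows that
\[
Q_\xi(u)=\int|\nabla u|^2+\big(\xi^2|x|^2+\mu|x|^{-2}\big)|u|^2
\]
is nonnegative on $C_c^\infty(\R^d\setminus\{0\})$. We denote the associated Friedrichs operator on $L^2(\R^d)$ by $\mathcal G_\xi$. Starting from $C_c^\infty(\Omega_x\setminus\{0\})$ instead, we obtain an operator $G_\xi$ on $L^2(\Omega_x)$. If $\nu>0$, functions in the form domains satisfy $\nabla u\in L^2$ and $u/|x|\in L^2$.

Let $\xi_n^2$ be the eigenvalues of $-\Delta_y$, with Dirichlet conditions if there is a boundary. By Weyl's law, $\#\{n:\xi_n\leq R\}\leq CR^{d_y}$ for $R\geq1$. As in \cite[Section 2]{V1}, system \eqref{system} is understood with the Friedrichs realization, which is the direct sum of the $G_{\kappa\xi_n}$. By Parseval's identity, it is observable from $\omega_x\times\Omega_y$ in time $T$ if and only if
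\begin{equation}\label{uniform}
\|e^{-TG_\xi}f_0\|\leq C\|e^{-tG_\xi}f_0\|_{L^2((0,T)\times\omega_x)},\qquad f_0\in L^2(\Omega_x),
\end{equation}
holds for all $\xi=\kappa\xi_n$ with one constant $C$. It is enough to consider real $f_0$. From now on the letter $y$ is free, and norms without subscript are $L^2$ norms.

\section{Sketch of proofs}\label{s:sketch}

The lower bound comes from testing \eqref{uniform} on the ground state, as in \cite{BCG,V1}.

For the upper bound, a Carleman estimate gives a cost $e^{C\xi}$ in any time. Dissipation then disposes of the eigenvalues above $K\xi$, for $K$ large. The number of remaining eigenfunctions is bounded. Away from the origin they are very close to solutions $U_\xi\Phi$ of an exterior problem with explicit boundary data. We call $\xi$ exceptional if some $U_\xi\Phi$ is exponentially smaller than $e^{-\xi\rho}$ on a ball.

In the plane, this extra decay forces many nodal lines to reach the inner boundary, where the data have few zeros. In general we use that $U_\xi\Phi$ is holomorphic in a half-plane. It is therefore the Laplace transform of a wave $W(s,x)$ supported in $\{s\geq\rho(x)\}$. If many frequencies in $[R,2R]$ are exceptional, the low frequencies of such a wave reach the ball with a delay of order $1/\log R$. We carry a delay $\epsilon$ back to the origin by $O(\epsilon^{-3/4})$ applications of Holmgren's theorem, each in a Lorentz frame adapted to a shortest path. Since $3/4<1$, we can take $\epsilon\ll1/\log R$ and lose only a factor $R^{o(1)}$ in frequency. Near the origin the wave is explicit and has no delay, which is a contradiction.

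\section{Internal observability via Carleman estimates}\label{s:carleman}

\subsection{The operator on the whole space}

Put $\nu_l=(\nu^2+l(l+d-2))^{1/2}$. By separation of variables (compare \cite[Section 4.1]{V1}), $\mathcal G_1$ has an orthogonal basis of eigenfunctions
\[
|x|^{\nu_l+1-d/2}L_k^{(\nu_l)}(|x|^2)\,e^{-|x|^2/2}\,Y_l(x/|x|),\qquad\text{with eigenvalues }2(1+\nu_l)+4k .
\]
Here $k,l\geq0$, $L^{(\nu_l)}_k$ is a Laguerre polynomial and $Y_l$ is a spherical harmonic of degree $l$. Let $E_0=2(1+\nu)$. By scaling and the min-max principle, $G_\xi$ has compact resolvent, the number of its eigenvalues below $K\xi$ is bounded in terms of $K$, and
\begin{equation}\label{ground}
Q_\xi(u)\geq E_0\xi\|u\|^2 .
\end{equation}

For an eigenvalue $E$ of $\mathcal G_1$, let $\mathcal M_E$ be the real eigenspace. For $\Phi\in\mathcal M_E$, set $\Phi_\xi(x)=\xi^{d/4}\Phi(\sqrt\xi\,x)$. The explicit formula extends $\Phi_\xi$ holomorphically to $\re\xi>0$. For $|\xi|\geq1$ it gives
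\begin{equation}\label{model}
\Phi_\xi(x)=\xi^{E/4}e^{-\xi|x|^2/2}\big(\Phi^\infty(x)+O(|\xi|^{-1})\big),
\end{equation}
where the remainder is estimated in $C^1_{\rm loc}(\R^d\setminus\{0\})$. The function $\Phi^\infty$ is real-analytic on $\R^d\setminus\{0\}$. Each degree $l$ occurs in $\mathcal M_E$ with at most one $k$. Hence $\Phi\mapsto\Phi^\infty|_O$ is injective for every nonempty open set $O\subset\R^d\setminus\{0\}$.

\subsection{A rough cost of observability}

We use a Fursikov--Imanuvilov weight \cite{FI} which is quadratic near the singularity, following the idea of \cite{Er,AT,V1}.

\begin{proposition}\label{rough}
Let $B\subset\subset\Omega_x\setminus\{0\}$ be an open ball and $\tau>0$. There is $C>0$ such that, for all $\xi\geq0$, every $f=e^{-tG_\xi}f_0$ satisfies
$\|f(\tau)\|\leq Ce^{C\xi}\|f\|_{L^2((0,\tau)\times B)}$.
\end{proposition}

\begin{proof}
We assume $\nu>0$. All constants below are uniform for bounded $\nu$. The case $\nu=0$ then follows, because the forms decrease as $\nu\downarrow0$ and the semigroups converge strongly \cite[Section VIII.3]{Ka}. By density, we take $f_0$ to be a finite sum of eigenfunctions.

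Choose $r$ with $\overline{B(0,2r)}\subset\Omega_x\setminus\overline B$. There is $\beta\in C^\infty(\overline{\Omega_x})$, equal to $|x|^2$ near $\overline{B(0,2r)}$ and to $\dist(x,\partial\Omega_x)$ near $\partial\Omega_x$, whose nonzero critical points lie in $B$. Indeed, take a Morse function with the first two properties, and move its critical points by a diffeomorphism compactly supported in the connected set $\Omega_x\setminus\overline{B(0,2r)}$.

Let $\psi=e^{\lambda\beta}$ and $b=\sup\|\beta''\|$. Since $\psi''=\lambda\psi(\beta''+\lambda\nabla\beta\otimes\nabla\beta)$, we can fix $\lambda\geq1$ so that
\begin{equation}\label{convex}
\psi''\geq-b\lambda\psi\ \text{ everywhere},\qquad\psi''(\nabla\psi,\nabla\psi)\geq(b+1)\lambda\psi|\nabla\psi|^2\ \text{ off }B\cup B(0,r).
\end{equation}
For $s_0\geq1$, put
\[
\sigma=\frac{s_0(1+\xi)}{t^2(\tau-t)^2},\qquad\varphi=\sigma\,(2\max\psi-\psi),\qquad g=e^{-\varphi}f,\qquad\mathsf m=\sigma^2+\sigma^3|x|^2 .
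\]
Then $\sigma+|\sigma'|+|\sigma''|+\xi^2\leq C\sigma^2/s_0$. Moreover $\mathsf P_1g+\mathsf P_2g=0$, where
\[
\mathsf P_1g=G_\xi g+(\varphi_t-\sigma^2|\nabla\psi|^2)g,\qquad\mathsf P_2g=g_t+\sigma(2\nabla\psi\cdot\nabla g+g\Delta\psi).
\]
Integration by parts on $(0,\tau)\times\Omega_x$ gives
\[
\iint\mathsf P_1g\,\mathsf P_2g=\iint(I+\mathsf rg^2)-\int_0^\tau\!\!\int_{\partial\Omega_x}\sigma\,\partial_n\psi\,|\partial_ng|^2,
\]
with
\begin{align*}
I&=2\sigma\psi''(\nabla g,\nabla g)+2\sigma^3\psi''(\nabla\psi,\nabla\psi)g^2+2\mu\sigma|x|^{-4}(x\cdot\nabla\psi)g^2,\\
\mathsf r&=2\sigma\sigma'|\nabla\psi|^2-\tfrac12\varphi_{tt}-\tfrac12\sigma\Delta^2\psi-2\sigma\xi^2x\cdot\nabla\psi .
\end{align*}
To justify this, remove $B(0,h)$ first. As $\nabla\psi=O(|x|)$, the extra terms are at most a constant times $h\int_0^\tau\int_{|x|=h}\sigma^3\big(|\nabla g|^2+(g^2+g_t^2)/|x|^2\big)$. This tends to zero along a sequence $h\to0$, since the integrand is integrable on $(0,\tau)\times\Omega_x$.

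Now $\partial_n\psi<0$ and $|\mathsf r|\leq C\mathsf m/s_0$, so
\begin{equation}\label{cross}
\iint|\mathsf P_1g|^2+\iint I\leq\frac C{s_0}\iint\mathsf mg^2 .
\end{equation}
Let $\chi\in C_c^\infty(B(0,2r);[0,1])$ equal $1$ on $B(0,r)$, and let $v=\chi\sqrt\psi\,g$. On $B(0,2r)$ we have $\nabla\psi=2\lambda\psi x$, $\psi''\geq2\lambda\psi$ and $\psi\geq1$. Using \eqref{ground} with $\sigma$ in place of $\xi$, we get
\[
\int\chi^2I\geq4\lambda\sigma Q_0(v)+16\lambda\sigma^3\int|x|^2v^2-C\sigma\int g^2\geq\int\chi^2\mathsf mg^2-C\sigma\int g^2 .
\]
Next let $\chi_1=2b\lambda\psi(1-\chi^2)$. By \eqref{convex},
\[
(1-\chi^2)I\geq c(1-\chi^2)\mathsf mg^2-\sigma\chi_1\big(|\nabla g|^2-\sigma^2|\nabla\psi|^2g^2\big)-C(\sigma+\sigma^3\mathbf 1_B)g^2 .
\]
Multiply $\mathsf P_1g$ by $\sigma\chi_1g$ and integrate. Since $\mathsf m\geq r^2\sigma^3$ on $\supp\chi_1$, we obtain
\[
\iint\sigma\chi_1\big(|\nabla g|^2-\sigma^2|\nabla\psi|^2g^2\big)\leq\iint|\mathsf P_1g|^2+\frac C{s_0}\iint\mathsf mg^2 .
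\]
Insert these three bounds in \eqref{cross} and fix $s_0$ large. This gives $\iint\mathsf mg^2\leq C\int_0^\tau\int_B\sigma^3g^2$. We conclude because $\sigma^3e^{-2\varphi}$ is bounded, $\mathsf me^{-2\varphi}\geq ce^{-C\xi}$ on $(\tau/3,2\tau/3)$, and $\|f(t)\|$ is nonincreasing.
\end{proof}

\section{Spectral analysis}\label{s:spectral}

Away from the origin, we freely pass from weighted $L^2$ bounds to pointwise bounds for solutions and their gradients. This follows from elliptic estimates, up to the boundary, on balls of radius $1/|\xi|$, and costs a power of $|\xi|$.

\subsection{Agmon estimates}

The following is the classical estimate of \cite{Ag}; see also \cite[Section 5.1]{V1}.

\begin{lemma}\label{agmon}
Let $K>0$ and $0<\epsilon<1$. For large $\xi$, every normalized eigenfunction $u$ of $G_\xi$ with eigenvalue $\lambda\leq K\xi$ satisfies $\|e^{(1-\epsilon)\xi\rho}u\|\leq C$.
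\end{lemma}

\begin{proof}
Let $v=e^{(1-\epsilon)\xi\rho}u$. Testing the equation against $e^{2(1-\epsilon)\xi\rho}u$ gives
\[
Q_0(v)+\int\big(\xi^2|x|^2-(1-\epsilon)^2\xi^2|\nabla\rho|^2-\lambda\big)v^2=0 .
\]
Hence $\int(\epsilon\xi|x|^2-K)v^2\leq0$, and so $\|v\|^2\leq(K+1)\int_{\epsilon\xi|x|^2\leq K+1}v^2$. The weight is bounded on the last region.
\end{proof}

\subsection{The exterior problem}

Fix $r>0$ with $\overline{B(0,4r)}\subset\Omega_x$, and an eigenvalue $E$ of $\mathcal G_1$. Set
\[
D=\Omega_x\setminus\overline{B(0,r)},\qquad L_\xi=-\Delta+\xi^2|x|^2+\mu|x|^{-2}-E\xi,\qquad a_0=2+\frac E{r^2}+\frac{|\mu|}{r^4}.
\]

\begin{lemma}\label{exterior}
For $a=\re\xi\geq a_0$, the operator $L_\xi:H^2\cap H^1_0(D)\to L^2(D)$ is invertible, with inverse holomorphic in $\xi$. If $\psi$ is real and Lipschitz with $|\nabla\psi|\leq|x|$, then
$\|e^{a\psi}w\|\leq C\|e^{a\psi}L_\xi w\|$, with $C$ independent of $\xi$.
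\end{lemma}

\begin{proof}
Put $b=a-a_0$ and $\mathsf e=|\nabla w|^2+|\xi|^2|x|^2|w|^2$. Then
\[
\re\int\bar\xi e^{2b\psi}\bar wL_\xi w=\int e^{2b\psi}\Big(a\mathsf e+2b\re(\bar\xi\bar w\nabla\psi\cdot\nabla w)+\big(a\mu|x|^{-2}-E|\xi|^2\big)|w|^2\Big)\geq\int e^{2b\psi}\mathsf e,
\]
because the second term is at least $-b\mathsf e$ and the third is at least $-(a_0-1)\mathsf e$. As $\psi$ is bounded, the estimate follows. For $\psi=0$ this is the coercivity needed in the Lax--Milgram theorem.
\end{proof}

For $\Phi\in\mathcal M_E$, let $U_\xi\Phi$ be the solution of $L_\xi U=0$ in $D$ with $U=\Phi_\xi$ on $\{|x|=r\}$ and $U=0$ on $\partial\Omega_x$. It is holomorphic in $\xi$, and real for real $\xi$.

\begin{lemma}\label{Ubounds}
There are $C,M$ such that
\begin{equation}\label{upper}
|U_\xi\Phi(x)|\leq C|\xi|^Me^{-\rho(x)\re\xi}\|\Phi\|,\qquad x\in D,\quad\re\xi\geq a_0 .
\end{equation}
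Uniformly near each visible point of $D$, and for $\|\Phi\|\leq1$,
\begin{equation}\label{visible}
U_\xi\Phi(x)=\xi^{E/4}e^{-\xi|x|^2/2}\big(\Phi^\infty(x)+O(\xi^{-1})\big),\qquad\xi\to+\infty .
\end{equation}
\end{lemma}

\begin{proof}
For every $\chi\in C_c^\infty(\Omega_x)$ equal to $1$ near $\overline{B(0,r)}$, we have $U_\xi\Phi=\chi\Phi_\xi+L_\xi^{-1}[\Delta,\chi]\Phi_\xi$. Take $\chi$ supported in $B(0,4r)$, where $\rho=|x|^2/2$. Then \eqref{model} and Lemma \ref{exterior} with $\psi=\rho$ give \eqref{upper}.

If $\bar x$ is visible, take $\chi=1$ near $\overline{B(0,r)}\cup[0,\bar x]$. Let $\psi(x)$ be the least $\mathsf g$-length of a path in $\R^d$ from $0$ to $x$ which meets $\supp\nabla\chi$. Then $|\nabla\psi|\leq|x|$, and $\psi=|x|^2/2$ on $\supp\nabla\chi$. Also $\psi(\bar x)>|\bar x|^2/2$, since the segment is the only shortest path from $0$ to $\bar x$. Lemma \ref{exterior} gives $U_\xi\Phi-\Phi_\xi=O(e^{-\xi(|x|^2/2+c)})$ near $\bar x$, for some $c>0$.
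\end{proof}

\subsection{Observation of the low eigenfunctions}

Let $B$ be an open ball with centre $x_*$, and write $\rho_*=\rho(x_*)$. We call $(B,r,\delta)$ \emph{admissible} if $r$ is as above and
\[
\overline B\subset\Omega_x\setminus\overline{B(0,4r)},\qquad\rho>\rho_*-r^2/2\ \text{ on }B,\qquad0<\delta<r^2 .
\]
The \emph{exceptional frequencies} form the closed set
\[
\mathcal E_E=\big\{\xi\geq a_0:\ \|U_\xi\Phi\|_{L^2(B)}\leq e^{-\xi(\rho_*+\delta)}\text{ for some }\Phi\in\mathcal M_E\text{ with }\|\Phi\|=1\big\}.
\]
By \eqref{visible} and the injectivity of $\Phi\mapsto\Phi^\infty|_O$, this set is bounded if $x_*$ is visible.

\begin{proposition}\label{low}
Let $(B,r,\delta)$ be admissible and $K>0$. Suppose that $\xi$ is large and lies in no $\mathcal E_E$ with $E\leq K+1$. If $f_0$ is a sum of eigenfunctions of $G_\xi$ with eigenvalues at most $K\xi$, then
\[
\|f_0\|\leq C\sqrt\xi\,e^{\xi(\rho_*+\delta)}\|e^{-tG_\xi}f_0\|_{L^2((0,1/\xi)\times B)} .
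\]
\end{proposition}

\begin{proof}
Let $u$ be a real normalized eigenfunction with eigenvalue $\lambda\leq K\xi$, extended by zero. Let $\chi\in C_c^\infty(B(0,4r))$ equal $1$ on $B(0,3r)$. Since $\rho\geq9r^2/2$ outside $B(0,3r)$, Lemma \ref{agmon} gives
\[
\|(1-\chi)u\|+\|(\mathcal G_\xi-\lambda)\chi u\|\leq Ce^{-4r^2\xi}.
\]
The spectrum of $\mathcal G_\xi$ is $\xi$ times a fixed discrete set. So there are $E\leq K+1$ and $\Phi\in\mathcal M_E$ with
\begin{equation}\label{quasi}
|\lambda-E\xi|+\|u-\Phi_\xi\|_{L^2(\R^d)}\leq Ce^{-4r^2\xi}.
\end{equation}
Let $\chi_1\in C_c^\infty(B(0,2r))$ equal $1$ near $\overline{B(0,r)}$. The function $w=u-U_\xi\Phi-\chi_1(u-\Phi_\xi)$ vanishes on $\partial D$, and
\[
L_\xi w=(\lambda-E\xi)(1-\chi_1)u+[\Delta,\chi_1](u-\Phi_\xi).
\]
By \eqref{quasi} and Caccioppoli's inequality, the last term has norm $O(\xi e^{-4r^2\xi})$. It is supported where $\rho\leq2r^2$. Lemmas \ref{agmon} and \ref{exterior} thus give $\|e^{(1-\epsilon)\xi\rho}w\|\leq C\xi e^{-2r^2\xi}$. Taking $\epsilon$ small, and using Lemma \ref{agmon} and \eqref{quasi} once more, we find
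\[
\|e^{-\lambda t}u-e^{-E\xi t}U_\xi\Phi\|_{L^2(B)}\leq Ce^{-\xi(\rho_*+r^2)},\qquad0\leq t\leq1/\xi .
\]

Expand $f_0$ in orthonormal eigenfunctions, whose number is bounded, and group the terms according to $E$. We obtain $\Phi^E\in\mathcal M_E$ such that
\[
\Big\|e^{-tG_\xi}f_0-\sum_{E\leq K+1}e^{-E\xi t}U_\xi\Phi^E\Big\|_{L^2(B)}\leq Ce^{-\xi(\rho_*+r^2)}\|f_0\|,
\]
and $\sum\|\Phi^E\|^2\geq\|f_0\|^2/2$ by \eqref{quasi}. The functions $e^{-Et}$ are linearly independent on $(0,1)$, so
\[
\xi\int_0^{1/\xi}\Big\|\sum e^{-E\xi t}U_\xi\Phi^E\Big\|_{L^2(B)}^2dt\geq c\sum\|U_\xi\Phi^E\|^2_{L^2(B)}\geq\frac c2e^{-2\xi(\rho_*+\delta)}\|f_0\|^2 .
\]
The error is absorbed because $\delta<r^2$.
\end{proof}

\section{Analysis of the exceptional frequencies}\label{s:exc}

We fix an admissible triple and an eigenvalue $E$, and write $\mathcal E=\mathcal E_E$.

\subsection{Planar domains and domains of revolution}

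\begin{proposition}\label{planar}
Under $\mathrm H_1$ or $\mathrm H_2$, the set $\mathcal E$ is bounded.
\end{proposition}

\begin{proof}
Suppose that $\xi\to\infty$ along a sequence in $\mathcal E$, and let $U=U_\xi\Phi$ be the corresponding solutions. We pass to subsequences freely.

\emph{Step 1: reduction to the plane.} If $d=2$, put $\Pi=D$ and $v=U$. If $d\geq3$, take the axis to be the $x_1$-axis, write $x=(x_1,t\theta)$ with $\theta\in\mathbb S^{d-2}$, and let $\Pi=\{(x_1,t):t>0,\ x\in D\}$. After shrinking $B$, moving $x_*$ slightly and decreasing $\delta$, we may assume that $\overline B$ misses the axis. We identify $x_*$ with its image in $\Pi$.

Expand $\Phi$ in a real orthonormal basis of spherical harmonics $Y(\theta)$ of $\mathbb S^{d-2}$. Only a fixed finite set of them occurs. The corresponding projections commute with $\mathcal G_1$ and $L_\xi$. So each term belongs to $\mathcal M_E$, and $U_\xi$ sends it to a function $v_Y(x_1,t)Y(\theta)$. The $Y$ are linearly independent on every nonempty open subset of $\mathbb S^{d-2}$. Hence each $v_Y$ is $O(e^{-\xi(\rho_*+\delta)})$ in $L^2$ near $x_*$. We keep only the largest term of $\Phi$, so that $U=vY$ and $\|\Phi\|\geq c$.

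In both cases, the following holds for large $\xi$.
\begin{itemize}
\item[(a)] $v$ solves an equation $\Delta v=(\xi^2|x|^2+O(\xi))v+O(1)\cdot\nabla v$ in $\Pi$, with locally uniform bounds on the coefficients.
\item[(b)] $|v|\leq1$ on $\Pi$, and $|v|\leq e^{-\xi(\rho_*+\delta/2)}$ near $x_*$. By \eqref{visible}, $\sup|v|\geq e^{-2r^2\xi}$ on any fixed neighbourhood of a point of $\Pi\cap\{|x|=2r\}$.
\item[(c)] For $c>0$, every component of $\{|v|>c\}$ in $\overline\Pi$ meets $\mathcal C=\overline\Pi\cap\{|x|=r\}$. Otherwise $|U|$ would have a positive local maximum in $D$, where the potential of $L_\xi$ is positive.
\item[(d)] $\mathcal C\cap\{v\neq0\}$ has at most $J$ components, with $J$ independent of $\xi$. Indeed $v|_{\mathcal C}$ is a trigonometric polynomial of bounded degree.
\end{itemize}

\emph{Step 2: blow-up.} Take a shortest path to $x_*$, project it to $\overline\Pi$ if $d\geq3$, and perturb it. This gives a smooth embedded arc in $\Pi$ from $x_*$ to a point $x_0$ with $|x_0|=2r$, of $\mathsf g$-length $\ell\leq\rho_*-2r^2+\delta/8$. Prolong it slightly beyond $x_0$.

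Near the arc, let $h$ be the signed Euclidean distance to it, and let $z$ be the $\mathsf g$-arclength of the foot point. Then $\nabla z\perp\nabla h$, and $|\nabla z|=|x|$ on the arc. Fix $\epsilon>0$ with $\epsilon\ell\leq\delta/8$. On a thin enough strip $S=\{0\leq z\leq\ell',\ |h|\leq h_0\}$, with $\ell'>\ell$, the $C^1$ function
\[
\psi=(1+\epsilon)z+A\big(h^2+(z-\ell)_+^2\big)
\]
satisfies $|\nabla\psi|>|x|$ for all $A>0$. Fix $A$ large. By (b), $|v|e^{-\xi\psi}\leq e^{-\xi(\rho_*+\delta/2)}$ on a fixed neighbourhood of $\partial S$ in $S$, whereas the supremum of this function near $x_0$ is at least $e^{-\xi(\rho_*+\delta/3)}$. Its maximum over $S$ is thus attained at points $x_\xi$ which converge to an interior point $\bar x$.

Let $p=\nabla\psi(\bar x)$ and $\tilde v(y)=v(x_\xi+y/\xi)/v(x_\xi)$. By maximality, (a) and elliptic estimates, $\tilde v$ converges locally uniformly to a solution $e^{p\cdot y}w(y)$ of $\Delta u=|\bar x|^2u$ on $\R^2$, with $|w|\leq1=w(0)$. The Fourier transform of $w$ is supported in
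\[
\{\zeta\in\R^2:\ p\cdot\zeta=0,\ |\zeta|^2=|p|^2-|\bar x|^2\}.
\]
This set consists of two points $\pm\zeta\neq0$. As $w$ is bounded, real and maximal at $0$, we get $w(y)=\cos(\zeta\cdot y)$.

\emph{Step 3: topology.} Put $y_j=j\pi\zeta/|\zeta|^2$, and let $\Sigma$ be the segment $[y_{-1},y_{2J^2+2}]$. For large $\xi$ we have $|\tilde v|<2$ on $\Sigma$. For $0\leq j\leq2J^2+1$, the function $(-1)^j\tilde v$ is positive on $[y_j,y_j+p/|p|^2]$ and exceeds $2$ at its endpoint. By (c), this segment can be continued to $\mathcal C$ within $\{(-1)^j\tilde v>2\}$, hence without meeting $\Sigma$ again. Call the resulting path $\Gamma_j$.

By (d), there are $i<k$ such that $\Gamma_{2i},\Gamma_{2k}$ end in one component of $\mathcal C\cap\{v\neq0\}$, and $\Gamma_{2i+1},\Gamma_{2k+1}$ end in another. So a path in $\{\tilde v>0\}$ joins $y_{2i}$ to $y_{2k}$, and a path in $\{\tilde v<0\}$ joins $y_{2i+1}$ to $y_{2k+1}$. Both lie in the Riemann sphere slit along $\Sigma$, which is a disc. Their endpoints are interlaced on one side of the slit. The paths must cross, which is impossible.
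\end{proof}

\subsection{A quantitative Holmgren theorem along a shortest path}

For an integer $N\geq2$ and an open set $O$, define
\[
|\varphi|_N=\max_{|\alpha|\leq N}N^{-|\alpha|}\|\partial^\alpha\varphi\|_\infty,\qquad
\|w\|_{-N,O}=\sup\Big\{\Big|\int w\varphi\Big|:\varphi\in C_c^\infty(O),\ |\varphi|_N\leq1\Big\}.
\]
We use three standard facts.
\begin{itemize}
\item[(F1)] $|\varphi_1\varphi_2|_N\leq2^N|\varphi_1|_N|\varphi_2|_N$.
\item[(F2)] Let $h<1/2$. If a real map $\Xi$ extends holomorphically to the complex $h$-neighbourhood of a set, with $|\Xi'|\leq1/h$, then $|\varphi\circ\Xi|_N\leq h^{-CN}|\varphi|_N$ and $|\det\Xi'|_N\leq h^{-CN}$ on that set. To see this, replace $\varphi$ by its Taylor polynomial of order $N$ and use Cauchy's inequalities.
\item[(F3)] There is $\chi_0\in C_c^\infty(B(0,1))$, nonnegative with integral $1$, such that $|\chi_0|_N\leq(C\log^2N)^N$ for all $N$ \cite[Theorem 1.3.5]{Ho}. Convolving indicator functions with its dilates gives cutoffs and partitions of unity at scale $h\leq1$ with $|\cdot|_N\leq(Ch^{-1}\log^2N)^N$.
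\end{itemize}
All cutoffs below are of this kind. The next lemma is Holmgren's argument with bounds, in the spirit of \cite{Jo}.

\begin{lemma}\label{john}
There are $c\in(0,1)$ and $C>0$, depending only on $d$, with the following property. Let $P$ be a second order operator in $X=(X_0,\dots,X_d)$ whose coefficients are holomorphic and bounded by $3$ in the unit polydisc, the coefficient of $\partial_0^2$ having modulus at least $1/2$. If $w$ is bounded and $Pw=0$ in the real ball $B(0,1)$, then for $d+2\leq n\leq N$,
\[
\|w\|_{-n,B(0,c)}\leq(C\log N)^{CN}\|w\|_{-N,B(0,1)\cap\{X_0<-c\}}+N^{d+1}(Cn/N)^n\|w\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(B(0,c))$ with $|\varphi|_n\leq1$, and let $\varphi^\flat$ be its Fourier truncation to frequencies at most $N$. Since $|\hat\varphi(\zeta)|\leq C\min\{1,(Cn/|\zeta|)^n\}$, we have $\|\varphi-\varphi^\flat\|_\infty\leq N^{d+1}(Cn/N)^n$. Also $\varphi^\flat$ is entire, and bounded by $C^N$ on the unit polydisc.

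Use $S=X_0+\sum_{j\geq1}X_j^2$ as a coordinate in place of $X_0$. Near $0$, the coefficient $\mathsf a$ of $\partial_S^2$ in the transpose ${}^tP$ is bounded away from zero. By the linear Cauchy--Kovalevskaya theorem \cite[Section 9.4]{Ho}, the problem
\[
{}^tPZ_t=0,\qquad Z_t=0\ \text{ and }\ \mathsf a\,\partial_SZ_t=-\varphi^\flat\ \text{ on }\{S=t\}
\]
has a solution which is holomorphic in $(t,X)$ and bounded by $C^N$ on a neighbourhood of $0$ depending only on $d$.

Take cutoffs with $\chi_1=1$ on $(-\infty,2c]$, $\chi_1=0$ on $[3c,\infty)$, and $\chi_2=\chi_1(-X_0)$. Set
\[
Z(X)=\int_0^\infty\chi_1(S+t)Z_{S+t}(X)\,dt .
\]
By Duhamel's formula, ${}^tPZ=\chi_1(S)\varphi^\flat$. The function $\chi_2Z$ is supported in the lens $\{X_0\geq-3c,\ S\leq3c\}$, which lies well inside the above neighbourhood if $c$ is small. Testing $Pw=0$ against it gives
\[
\int w\,\chi_1(S)\chi_2\,\varphi^\flat=-\int w\,[{}^tP,\chi_2]Z .
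\]
The commutator term is supported in $B(0,1)\cap\{X_0\leq-2c\}$, and $|[{}^tP,\chi_2]Z|_N\leq(C\log N)^{CN}$ by (F1)--(F3). Finally $\chi_1(S)\chi_2\varphi=\varphi$, and the lemma follows.
\end{proof}

We now let $\epsilon$ tend to zero along a sequence, and set
\begin{equation}\label{Reps}
R=\exp(\epsilon^{-5/6}).
\end{equation}
Let $0<\theta<1$. A function $w$ is \emph{$\theta$-negligible} on $O$, both depending on $\epsilon$, if for every $A>0$ and all small enough $\epsilon$,
\[
\|w\|_{-N,O}\leq\epsilon^{AN}\qquad\text{for all integers }N\in[\log R,R^\theta].
\]
If $w$ depends on further parameters, we require uniformity in them. In this range of $N$, the logarithmic factors in (F3) and Lemma \ref{john} are at most $\epsilon^{-CN}$. Put
\[
\Box=|x|^2\partial_s^2-\Delta+\mu|x|^{-2}-E\partial_s .
\]

\begin{proposition}\label{holmgren}
There is a point $x_0$ with $|x_0|=2r$ for which the following holds. Let $B'\subset B$ be a fixed ball centred at $x_*$. Let $W$, depending on $\epsilon$, be a continuous solution of $\Box W=0$ in $\R\times D$, with $W=0$ for $s<\rho(x)$ and $|W|\leq\epsilon^{-C}$ for $s\leq\rho(x)+1$. Suppose that, for every $H>0$, $W$ is $\theta$-negligible on
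\[
\mathcal I_H=\{x\in B',\ s<\rho(x)+H\epsilon\}.
\]
Then, for every $H>0$, $W$ is $\theta/2$-negligible on $\{|x-x_0|<\epsilon^2,\ s<\rho(x)+H\epsilon\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the path.} Let $\gamma:[0,\rho_*]\to\overline{\Omega_x}$ be a shortest path from $0$ to $x_*$, parametrized by $\mathsf g$-arclength, so that $\rho(\gamma(z))=z$. It is radial until it leaves $B(0,4r)$, and it never returns to this ball. Put $x_0=\gamma(2r^2)$.

On $[r^2,\rho_*]$ the path is $C^{1,1}$. This is classical (see \cite{ABB}), and we recall why. A short $\mathsf g$-geodesic of length $h$ with endpoints in $\overline{\Omega_x}$ stays within $O(h^2)$ of $\overline{\Omega_x}$. Projecting it onto $\overline{\Omega_x}$ multiplies its length by at most $1+O(h^2)$. So the points $\gamma(z\pm h)$ are at distance at least $2h-Ch^3$ in $(\R^d,\mathsf g)$. In normal coordinates at $\gamma(z)$ they have norm at most $h$, so their sum is $O(h^2)$ by the parallelogram law. Thus the second differences of $\gamma$ are $O(h^2)$.

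Let $\mathbf n$ be a smooth vector field, equal to the inward normal on $\partial\Omega_x$, and zero on $B(0,4r)$ and near $x_*$. For a large fixed $C_1$, the curve $\gamma_\epsilon=\gamma+C_1\epsilon\,\mathbf n(\gamma)$, $r^2\leq z\leq\rho_*$, is at $\mathsf g$-distance at least $2\epsilon$ from $\partial D$. It has speed $1+O(\epsilon)$ and converges in $C^{1,1}$ to the embedded arc $\gamma$. For $x$ near this curve, let $b(x)$ be the $\mathsf g$-distance to it and $z(x)$ the parameter of the unique nearest point. Then
\begin{equation}\label{zrho}
|z(x)-\rho(x)|\leq C_2\epsilon\qquad\text{if }b(x)<\epsilon .
\end{equation}

\emph{Step 2: the sweeping sets.} On the tube $\mathcal N=\{b<\epsilon,\ r^2<z<\rho_*\}$, define
\[
F=z+K\epsilon(z-2r^2)-\Lambda\epsilon^{-3}b^4,\qquad O_t=\{(s,x):x\in\mathcal N,\ s<F(x)+t\}.
\]
Given $H$, we first fix $K\geq1$ with $Kr^2/2\geq H+C_2+2$ and $K\geq8C_3/c$. Here $c$ comes from Lemma \ref{john}, and $C_3$ is the geometric constant in \eqref{affine} below. We then fix $\Lambda=16(H+C_2+K\rho_*+2)$, and finally let $\epsilon\to0$.

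Put $t_-=-(C_2+K\rho_*)\epsilon$ and $t_+=(H+1)\epsilon$. By \eqref{zrho}, $W=0$ on $O_{t_-}$. The set $O_{t_+}$ contains the set in the conclusion, since $F=\rho+O(\epsilon^2)$ there. Fix a small $c_0>0$ depending on $B'$. By \eqref{zrho} and the choice of $K$ and $\Lambda$, each point $(\bar s,\bar x)\in O_{t_+}$ satisfies one of the following.
\begin{itemize}
\item[(i)] $\bar s<\rho(\bar x)-\epsilon$. Then $W=0$ on the ball of radius $\epsilon^2$ about the point.
\item[(ii)] $z(\bar x)\geq\rho_*-c_0$. Then that ball lies in $\mathcal I_{H'}$, for a fixed $H'$.
\item[(iii)] $b(\bar x)<\epsilon/2$ and $3r^2/2<z(\bar x)<\rho_*-c_0$.
\end{itemize}

\emph{Step 3: an adapted frame.} Consider a point of type (iii), and put $\bar z=z(\bar x)$. Let $y=(y_1,y')$ be $\mathsf g$-normal coordinates at $\gamma_\epsilon(\bar z)$, with first axis along the curve. These coordinates are analytic, uniformly in the base point. The point $\bar x$ has coordinates $\bar y=(0,\bar y')$, with $|\bar y'|=b(\bar x)$. Set
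\[
\eta=\epsilon^{7/4},\qquad p=(p_1,p')=\big(1+K\epsilon,\ -4\Lambda\epsilon^{-3}|\bar y'|^2\bar y'\big),\qquad\sigma=(|p|^2-1)^{1/2}.
\]
Then $\sigma^2\geq2K\epsilon+|p'|^2$, and $|p|$ is bounded in terms of $\Lambda$. Define coordinates $X$ by
\[
s=\bar s+p\cdot(y-\bar y)+\eta X_0,\qquad y_1=\frac{\eta|p|}{\sigma^2}X_1,\qquad y_j=\bar y_j+\frac\eta\sigma X_j\quad(j\geq2).
\]
The ratio $|p|/\sigma^2$ decreases with $\sigma$, so it is at most $1/(K\epsilon)$. On the unit polydisc we therefore have
\begin{equation}\label{box}
|y_1|\leq\frac\eta{K\epsilon}\leq\epsilon^{3/4},\qquad|y'-\bar y'|\leq\frac{C\eta}\sigma\leq C\epsilon^{5/4}.
\end{equation}
The principal part of $|x|^{-2}\Box$ is $\partial_s^2-\sum\mathsf g^{ij}\partial_{y_i}\partial_{y_j}$, and $\mathsf g^{ij}=\delta^{ij}+O(\epsilon^{3/2})$ on this polydisc. In the coordinates $X$,
\[
-\frac{\eta^2}{\sigma^2|x|^2}\Box=\partial_0^2-\frac{2p_1}{|p|}\partial_0\partial_1-\sum_{j\geq2}\frac{2p_j}\sigma\partial_0\partial_j+\frac{\sigma^2}{|p|^2}\partial_1^2+\sum_{j\geq2}\partial_j^2+P',
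\]
where the coefficients of $P'$ are holomorphic and $O((\epsilon^{3/2}+\eta)/\sigma^2)=o(1)$. So Lemma \ref{john} applies.

We claim that, for real $|X|\leq1$, the point $y$ lies in $\mathcal N$ and
\begin{equation}\label{affine}
F(y)\geq F(\bar y)+p\cdot(y-\bar y)-C_3\eta/K-o(\eta),
\end{equation}
with $C_3$ independent of $K$ and $\Lambda$. The $C^{1,1}$ bound and the value of the speed give
\[
\gamma_\epsilon'(\bar z+t)=\big(1+O(\epsilon+t^2),\,O(t)\big),\qquad\gamma_\epsilon(\bar z+t)=\big(t+O(\epsilon|t|+|t|^3),\,O(t^2)\big).
\]
Comparing $y$ with the point of the curve having the same first coordinate, we get
\[
b(y)\leq|y'|+\mathsf e,\qquad\mathsf e=C(y_1^2+\epsilon^2).
\]
Hence $b(y)<\epsilon$. By \eqref{zrho}, $t=z(y)-\bar z$ is $O(\epsilon^{3/4})$, and so $y\in\mathcal N$. The geodesic from the nearest point to $y$ is orthogonal to the curve, which gives $(y-\gamma_\epsilon)\cdot\gamma_\epsilon'=O(\epsilon^2)$ at $\bar z+t$. It follows that
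\[
z(y)-\bar z=y_1+O(\epsilon|y_1|+\epsilon^2)=y_1+O(\eta/K)+o(\eta).
\]
For the quartic term, note that $|\bar y'|$, $|y'-\bar y'|$ and $\mathsf e$ are all $O(\epsilon\sigma^{1/3})$. This follows from $|p'|\leq\sigma$, $\sigma\geq\epsilon^{1/2}$ and \eqref{box}. Taylor's formula yields
\[
\epsilon^{-3}\Big(b(y)^4-|\bar y'|^4-4|\bar y'|^2\bar y'\cdot(y'-\bar y')\Big)\leq\frac{C\eta^2}{\epsilon\sigma^{4/3}}+C\sigma\mathsf e=O(\eta\epsilon^{1/12})+O(\eta\epsilon^{1/4}).
\]
This proves \eqref{affine}. Consequently, if $(\bar s,\bar x)\in O_{t+c\eta/2}$, the set $\{|X|<1,\ X_0<-c\}$ lies in $O_t$. Also, $\{|X|<c\}$ contains the ball of radius $\epsilon^2$ about $(\bar s,\bar x)$, because $\epsilon^2=o(\eta)$.

\emph{Step 4: iteration.} Let $t'=\min\{t+c\eta/2,t_+\}$. Split a test function on $O_{t'}$ with a partition of unity at scale $\epsilon^3$. At most $\epsilon^{-C}$ pieces meet $\supp W$, and each is supported in a ball of radius $\epsilon^2$ about a point of $O_{t'}$. For points of type (iii) we use Lemma \ref{john}. The change of coordinates and its inverse satisfy (F2) with $h$ a fixed power of $\epsilon$. For $\log R\leq n\leq N\leq R$ we have $N^{d+1}\leq e^{(d+1)n}$, and we obtain
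\[
\|W\|_{-n,O_{t'}}\leq\epsilon^{-C_4N}\|W\|_{-N,O_t}+\big(\epsilon^{-C_4}n/N\big)^n+\epsilon^{-C_4n}\|W\|_{-n,\mathcal I_{H'}} .
\]
Let $A\geq C_4+1$, $q=\lceil\epsilon^{-A-C_4-1}\rceil$ and $N=qn\leq R^\theta$. If $\|W\|_{-N,O_t}\leq\epsilon^{AN}$, then for small $\epsilon$ each of the three terms is at most $\epsilon^{(A+1)n}$. Hence $\|W\|_{-n,O_{t'}}\leq\epsilon^{An}$.

We pass from $t_-$ to $t_+$ in $J=O(\epsilon/\eta)=O(\epsilon^{-3/4})$ steps. By \eqref{Reps},
\[
q^J=\exp\big(O(\epsilon^{-3/4}|\log\epsilon|)\big)\leq R^{\theta/2}.
\]
Given $n\in[\log R,R^{\theta/2}]$, we may thus start on $O_{t_-}$ with the order $q^Jn$ and end on $O_{t_+}$ with the order $n$.
\end{proof}

\subsection{General cross-sections}

For $0<\beta<1$, let $\mathcal H^\beta_\infty(S)$ be the infimum of $\sum|I_j|^\beta$ over all covers of $S$ by intervals $I_j$.

\begin{proposition}\label{thin}
For all $\beta\in(0,1)$ and $k>0$, we have $\mathcal H^\beta_\infty(\mathcal E\cap[R,2R])\leq R^{-k}$ for $R$ large.
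\end{proposition}

\begin{proof}
Suppose that this fails along a sequence $R\to\infty$, and define $\epsilon$ by \eqref{Reps}. Let $\Phi_1,\dots,\Phi_m$ be an orthonormal basis of $\mathcal M_E$. For $x^1,\dots,x^m\in D$, set
\[
V(\xi;x^1,\dots,x^m)=\xi^{-M'}\det\big(e^{\xi\rho(x^j)}U_\xi\Phi_i(x^j)\big)_{i,j}.
\]
By \eqref{upper}, we can fix $M'$ so that $|V|\leq|\xi|^{-2}$ for $\re\xi\geq a_0$. The inverse Laplace transform
\[
v(s;x^1,\dots,x^m)=\frac1{2\pi i}\int_{\re\xi=a}e^{\xi s}V\,d\xi
\]
does not depend on $a\geq a_0$, vanishes for $s<0$, and is $O(e^{a_0s})$.

\emph{Step 1: a delay near $x_*$.} Let $B'\subset\subset B$ be a concentric ball on which $\rho\leq\rho_*+\delta/4$, and let all the $x^j$ lie in $B'$. For $\xi\in\mathcal E\cap[R,2R]$, a unit combination of the rows is $O(\xi^Ce^{-3\delta\xi/4})$. Thus $|V|\leq e^{-\delta R/2}$ on this compact set.

By Frostman's lemma, the set carries a probability measure $\mathsf m$ with $\mathsf m(I)\leq CR^k|I|^\beta$ for all intervals $I$. Consider its Green potential in the half-plane $\re\xi>a_0$,
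\[
\mathsf G(\xi)=\frac12\int\log\Big(1+\frac{4(\re\xi-a_0)(t-a_0)}{|\xi-t|^2}\Big)\,d\mathsf m(t).
\]
The bound on $\mathsf m$ gives $\mathsf G\leq C_5\log R$ everywhere. Also $\mathsf G\geq c(\re\xi-a_0)/R$ for $|\xi|\leq R$. We apply the maximum principle to $\log|V|+\delta R\,\mathsf G/(2C_5\log R)$, which is subharmonic off $\supp\mathsf m$. This gives
\[
|V(\xi)|\leq\exp\big(-c(\re\xi-a_0)/\log R\big),\qquad|\xi|\leq R .
\]

Let $\log R\leq N\leq\sqrt R$, and let $\varphi\in C_c^\infty(-\infty,H\epsilon)$ satisfy $|\varphi|_N\leq1$. On the line $\re\xi=N/\epsilon$, integration by parts gives $|\int e^{\xi s}\varphi\,ds|\leq e^{HN}\min\{1,(N/|\xi|)^N\}$. Splitting this line at $|\xi|=R$, we get
\[
\Big|\int v\varphi\,ds\Big|\leq e^{HN}\Big(Re^{-cN\epsilon^{-1/6}}+R^{-N/2}\Big).
\]
Since $R\leq e^N$, the function $v$ of $s$ is $\frac12$-negligible on $(-\infty,H\epsilon)$ for every $H$, uniformly in the $x^j\in B'$.

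\emph{Step 2: moving the points to $x_0$.} Let $x_0$ be given by Proposition \ref{holmgren}. The analytic germs $\Phi_i^\infty$ at $x_0$ are independent. So there are multi-indices $\alpha_1,\dots,\alpha_m$ with $\det(\partial^{\alpha_j}\Phi_i^\infty(x_0))\neq0$. Put
\[
\varphi_j=(-\partial)^{\alpha_j}\Big[\epsilon^{-2d}\chi_0\Big(\frac{x-x_0}{\epsilon^2}\Big)\Big],\qquad v_j(s;x^{j+1},\dots,x^m)=\int v\,\varphi_1(x^1)\cdots\varphi_j(x^j)\,dx^1\cdots dx^j .
\]
Then $|\varphi_j|_N\leq\epsilon^{-CN}$ for $\log R\leq N\leq R$, and $|v_j|\leq\epsilon^{-C}e^{a_0s}$.

We claim that $v_j$ is $2^{-j-1}$-negligible on $(-\infty,H\epsilon)$ for every $H$, uniformly in the remaining points of $B'$. Step 1 is the case $j=0$. Assume the claim for some $j<m$, and set
\[
W(s,x)=v_j(s-\rho(x);x,x^{j+2},\dots,x^m).
\]
Its Laplace transform is a linear combination of the $U_\xi\Phi_i(x)$ with coefficients independent of $x$. Hence $\Box W=0$. Integrating first in $s$, we see that $W$ is $2^{-j-1}$-negligible on every $\mathcal I_H$. We apply Proposition \ref{holmgren} and test $W$ against $\varphi(s-|x|^2/2)\varphi_{j+1}(x)$. Since $\rho=|x|^2/2$ near $x_0$, facts (F1) and (F2) give the claim for $j+1$.

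\emph{Step 3: contradiction.} Let $N=\lfloor R^{2^{-m-1}}\rfloor$ and $\mathsf I=\int e^{-Ns}v_m(s)\,ds$. Take a cutoff $\chi$ supported in $(-2\epsilon,2\epsilon)$ and equal to $1$ on $[-\epsilon,\epsilon]$. Since $|\chi e^{-Ns}|_N\leq\epsilon^{-CN}$, Step 2 gives
\[
|\mathsf I|\leq\epsilon^N+\epsilon^{-C}e^{-N\epsilon/2}.
\]
As $\epsilon$ is comparable to $(\log N)^{-6/5}$, this decays faster than any power of $N$. On the other hand, $x_0$ is visible, so \eqref{visible} gives
\[
N^{M'-mE/4}\,\mathsf I=\det\Big(\int\Phi_i^\infty\varphi_j+O(\epsilon^{-C}/N)\Big)\longrightarrow\det\big(\partial^{\alpha_j}\Phi_i^\infty(x_0)\big)\neq0 .
\]
The two statements are incompatible.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\subsection{Upper bound for the minimal time of observability}

\begin{lemma}\label{criterion}
Let $(B,r,\delta)$ be admissible. Suppose that, for every $E$, only finitely many $n$ satisfy $\kappa\xi_n\in\mathcal E_E$. Then $T_\kappa(B\times\Omega_y)\leq(\rho_*+\delta)/E_0$.
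\end{lemma}

\begin{proof}
Let $E_0T>\rho_*+\delta$, and choose $\tau>0$ with $E_0(T-3\tau)>\rho_*+\delta$. Let $\xi=\kappa\xi_n$, $f=e^{-tG_\xi}f_0$ and $\mathcal O=\|f\|_{L^2((0,T)\times B)}$. By Proposition \ref{rough}, $\|f(\tau)\|\leq C_\tau e^{C_\tau\xi}\mathcal O$. This proves \eqref{uniform} for any finite set of indices, so we may take $n$ large.

Put $K=C_\tau/\tau$. Split $f=f^\flat+f^\sharp$, where $f^\flat$ collects the eigenvalues at most $K\xi$. For $t\geq2\tau$,
\[
\|f^\sharp(t)\|\leq e^{-K\xi\tau}\|f(\tau)\|\leq C_\tau\mathcal O .
\]
Hence $\|f^\flat\|_{L^2((2\tau,3\tau)\times B)}\leq C\mathcal O$. We apply Proposition \ref{low} to $f^\flat(2\tau)$, and then \eqref{ground}:
\[
\|f^\flat(T)\|\leq C\sqrt\xi\,e^{\xi(\rho_*+\delta)-E_0\xi(T-2\tau)}\,\mathcal O\leq C\mathcal O .
\]
This proves \eqref{uniform}.
\end{proof}

Every point $x_*\in\omega_x\setminus\{0\}$ is the centre of a ball $B\subset\omega_x$ belonging to admissible triples with $\delta$ arbitrarily small. Under $\mathrm H_1$ or $\mathrm H_2$, the sets $\mathcal E_E$ are bounded by Proposition \ref{planar}. Under $\mathrm H_3$ we take $x_*$ visible, and they are bounded by \eqref{visible}. Letting $\rho_*\to\rho(\omega_x)$ and $\delta\to0$ in Lemma \ref{criterion} gives the upper bound in Theorem \ref{thm2}.

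For Theorem \ref{thm1}, consider the countable family of sets $\mathcal E_E$ for which $r$, $\delta$, and the centre and radius of $B$ are rational. Let $\mathcal Z$ be the set of $\kappa$ such that one member $\mathcal E$ of this family contains $\kappa\xi_n$ for infinitely many $n$. For $\kappa\notin\mathcal Z$, Lemma \ref{criterion} gives the upper bound for every $\omega_x$.

It remains to bound the dimension of $\mathcal Z$. Fix $\mathcal E$ and $A\geq1$. For every $j_0$, the corresponding values $\kappa\geq1/A$ lie in
\[
\bigcup_{j\geq j_0}\ \bigcup_{1\leq\xi_n\leq2^{j+1}A}\xi_n^{-1}\big(\mathcal E\cap[2^j,2^{j+1}]\big).
\]
By Weyl's law and Proposition \ref{thin} with $k=d_y+1$, this set has $\mathcal H_\infty^\beta$-content $O(2^{-j_0})$ for every $\beta\in(0,1)$. So $\mathcal Z$ is a countable union of sets of Hausdorff dimension zero.

\subsection{Lower bound for the minimal time of observability}

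Let $u_\xi$ be a normalized ground state of $G_\xi$, with eigenvalue $\lambda_\xi$. Using a cutoff of the ground state of $\mathcal G_\xi$ as a test function, we get $\lambda_\xi\leq E_0\xi+1$ for large $\xi$. If \eqref{uniform} holds, then Lemma \ref{agmon} gives, for every $\epsilon\in(0,1)$,
\[
e^{-(E_0\xi+1)T}\leq C\|u_\xi\|_{L^2(\omega_x)}\leq C_\epsilon e^{-(1-\epsilon)\xi\rho(\omega_x)},\qquad\xi=\kappa\xi_n\to\infty .
\]
Thus $E_0T\geq\rho(\omega_x)$, for every $\kappa>0$. This completes the proofs of Theorems \ref{thm1} and \ref{thm2}. \qed

\section{Open problems}\label{s:open}

The main question left is whether \eqref{formula} holds for every $\kappa$ and every smooth cross-section when $d\geq3$. By Lemma \ref{criterion}, it would suffice to show that the sets $\mathcal E_E$ are bounded. The topological argument of Proposition \ref{planar} is two-dimensional, and the proof of Proposition \ref{thin} cannot exclude very short intervals of exceptional frequencies. The case $0\in\partial\Omega_x$, $d\geq2$, raised in \cite[Remark 1.1]{V1}, is not treated here. Nor is the blow-up of the cost as $T$ decreases to the minimal time for a hidden set $\omega_x$.

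\end{document}
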